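\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\YM}{\mathcal{YM}}
\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title[Geodesics and Yang-Mills connections: a short proof]{A short proof of the correspondence between perturbed geodesics and Yang-Mills connections}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Janner proved that, below a regular energy level, the perturbed closed geodesics on the moduli space of flat $\mathbf{SO}(3)$-connections over a surface $\Sigma$ correspond bijectively, with equal Morse indices, to the perturbed Yang-Mills connections on $\Sigma\times S^1$ when $\Sigma$ is small. We give a short proof. Existence, uniqueness and the equality of the indices come from one estimate for quadratic forms. The a priori bounds come from one integral identity, without blow-up analysis.
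\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $P$ be the non-trivial principal $\mathbf{SO}(3)$-bundle over a closed connected oriented surface $(\Sigma,g_\Sigma)$ of genus $g\geq1$. The flat connections modulo the identity component of the gauge group form a compact K\"ahler manifold $\mathcal M^g(P)=\mathcal A_0(P)/\mathcal G_0(P)$, whose description as a symplectic quotient goes back to Atiyah and Bott (cf. \cite{AB,DS1}). When $\Sigma$ is a shrinking factor of a product, gauge theory on the product degenerates to a theory of maps into $\mathcal M^g(P)$. Dostoglou and Salamon \cite{DS2} established this for instantons and holomorphic curves, and Hong \cite{Hong} constructed Yang-Mills connections from nondegenerate harmonic maps. On $\Sigma\times S^1$ Janner \cite{J} obtained a complete correspondence, and we give a new proof of his theorem.

We write a connection on $P\times S^1$ as $\Xi=A+\Psi\,dt$ and put $B=\partial_tA-d_A\Psi$. If every $A(t)$ is flat and $d_A^*B=0$, then $B$ is the velocity of the loop $[A]$ in $\mathcal M^g(P)$, whose perturbed energy is
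\[
E^H(\Xi)=\int_0^1\Big(\frac12\|B\|_{L^2(\Sigma)}^2-H_t(A)\Big)dt.
\]
Here $H$ is a gauge invariant perturbation as in section \ref{s:pre}; both kinds of perturbation used in \cite{J} are allowed. For an arbitrary $\Xi$, the metric $\eps^2g_\Sigma\oplus g_{S^1}$ gives the perturbed Yang-Mills functional
\[
\YM^{\eps,H}(\Xi)=\int_0^1\Big(\frac1{2\eps^2}\|F_A\|_{L^2(\Sigma)}^2+\frac12\|B\|_{L^2(\Sigma)}^2-H_t(A)\Big)dt.
\]
The critical points are the perturbed geodesics and the perturbed Yang-Mills connections. Those with value at most $b$ form the sets $\Crit^b_{E^H}$ and $\Crit^b_{\YM^{\eps,H}}$, on which the group $\mathcal G_0(P\times S^1)$ of smooth loops in $\mathcal G_0(P)$ acts. The norm and the operator in the next statement are recalled in section \ref{s:norms}.

\begin{theorem}[Janner]\label{t:main}
Suppose that every perturbed geodesic has an invertible Jacobi operator. Let $b$ be a regular value of $E^H$ and let $p\geq2$. There exist $\eps_0,c>0$ such that, for $0<\eps<\eps_0$, exactly one gauge equivariant map
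\[
\cT^{\eps,b}:\Crit^b_{E^H}\to\Crit^b_{\YM^{\eps,H}}
\]
satisfies
\begin{equation}\label{e:main}
d_{\Xi^0}^{*_\eps}\big(\cT^{\eps,b}(\Xi^0)-\Xi^0\big)=0,\qquad
\big\|\cT^{\eps,b}(\Xi^0)-\Xi^0\big\|_{\Xi^0,2,p,\eps}\leq c\eps^2
\end{equation}
for all $\Xi^0\in\Crit^b_{E^H}$. It is a bijection and it preserves the Morse index.
\end{theorem}

\textbf{The proofs of Hong and Janner.} The existence of the map is essentially due to Hong. Uniqueness, surjectivity and the equality of the indices are due to Janner, whose proof is the only complete one known to us. It follows the scheme of \cite{DS2}, a Newton iteration followed by a compactness argument. Linear and quadratic estimates in $\eps$-dependent norms give uniqueness in a ball whose radius is of order $\eps$. Every solution must then be shown to enter this shrinking ball. This takes estimates for three derivatives of the curvature, a blow-up analysis with three cases, and successive improvements of the rate of convergence. Bottman and Wehrheim \cite{BW} have since built an abstract framework for the local part of such adiabatic limits; it takes the uniform estimates as hypotheses, and we do not use it.

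\textbf{The present proof.} We keep the scheme but need no rate of convergence in the compactness argument. The form $\omega=\eps^{-2}F_A$ is treated as a Lagrange multiplier, as is customary for penalized problems (compare \cite{BBH}). There are four ingredients.
\begin{enumerate}
\item Quadratic forms with the shape of the Yang-Mills Hessian are uniformly nondegenerate, with the right index, as soon as their coefficients converge. For $\omega$ weak convergence is enough. The proof combines lower semicontinuity with recovery sequences, in the manner of Mosco \cite{Mosco}.
\item The curvature is quadratic in the connection, so the difference of two solutions lies exactly in the kernel of such a form, taken at their midpoint. This gives uniqueness without quadratic estimates.
\item For existence we solve the equations to high order in $\eps^2$, so that a crude bound for the inverse of the linearization suffices. This is a known device, used for example by Fine \cite{Fine}; a correction of order $\eps^2$ already appears in \cite{Hong,J}. It gives the estimate in (\ref{e:main}) even in the $C^2$-norm.
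\item Pairing the Yang-Mills equation with $d_A^*\omega$ bounds $\omega$ in $L^2$. A version of the resulting identity serves in \cite[section 10]{J} for one case of the blow-up analysis. We show that, combined with inequalities on the slices $\Sigma\times\{t\}$, it gives all the bounds we need.
\end{enumerate}
No lemma of \cite{J} or \cite{Hong} is assumed.

\textbf{Outline.} Sections \ref{s:pre} to \ref{s:norms} contain the standard background, the equations and the norms. Section \ref{s:lin} proves the estimate for quadratic forms, and section \ref{s:map} deduces existence and local uniqueness. The a priori estimates (section \ref{s:apriori}) lead to surjectivity (section \ref{s:surj}), and section \ref{s:main} completes the proof. The appendix checks our hypotheses for the perturbations of \cite{J}.

\section{Preliminaries}\label{s:pre}

Let $S^1=\mathbb R/\mathbb Z$ and $M=\Sigma\times S^1$. Forms take values in the adjoint bundle. Forms and connections are smooth unless a Sobolev class is named. We write $|\cdot|_q$ for the norm of $L^q(\Sigma)$ and $|\cdot|=|\cdot|_2$, while $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(M)$ with the metric $g_\Sigma\oplus g_{S^1}$. We abbreviate $W^k=W^{k,2}(\Sigma)$ and $W^k(M)=W^{k,2}(M)$. The letter $c$ denotes positive constants independent of $\eps$.

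\textbf{The moduli space.} We use three standard facts about connections on the surface (cf. \cite{DS1}, \cite[section 4.2]{DK}, \cite{U,Weh}).
\begin{itemize}
\item[(M1)] If $A$ is flat, then $d_A$ is injective on $0$-forms, $d_A^*$ is injective on $2$-forms, and the $1$-forms split as $\operatorname{im}d_A\oplus H^1_A\oplus\operatorname{im}d_A^*$. The group $\mathcal G_0(P)$ acts freely on the connections for which $d_A$ is injective on $0$-forms. The flat connections, smooth or of class $W^k$ with $k\geq1$, form a principal bundle over $\mathcal M^g(P)$. The tangent space at $[A]$ is the space $H^1_A$ of harmonic forms with the $L^2$-metric.
\item[(M2)] If $|F_{A_\nu}|\to0$, then there are $u_\nu\in\mathcal G_0(P)$ such that a subsequence of $u_\nu^*A_\nu$ converges in $W^1$ to a flat connection.
\item[(M3)] The formula $\dist([A],[A'])=\inf_{u\in\mathcal G_0(P)}|u^*A-A'|$ defines a metric on $\mathcal A(P)/\mathcal G_0(P)$. For each small $\kappa>0$ there is an $r>0$ with the following property. If $\bar A$ is flat and $|F_A|+\dist([A],[\bar A])<r$, then exactly one $u\in\mathcal G_0(P)$ satisfies
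\[
d_{\bar A}^*(u^*A-\bar A)=0,\qquad\|u^*A-\bar A\|_{W^1}<\kappa,
\]
the norm being defined by $\bar A$. It depends smoothly on $(A,\bar A)$.
\end{itemize}
Statement (M2) is Uhlenbeck's compactness theorem. Indeed, $\mathcal G_0(P)$ has finite index in the gauge group, and in Coulomb gauge relative to the flat limit $\bar A$ the weak convergence is strong, since $d_{\bar A}a=F_{\bar A+a}-\frac12[a\wedge a]$. Statement (M3) is the local slice theorem, because by (M2) its hypothesis forces $[A]$ to be $W^1$-close to $[\bar A]$. By (M1) and (M2) there is a $\delta_1>0$ such that
\begin{equation}\label{e:gap}
|\omega|\leq c|d_A^*\omega|\qquad\text{for all $2$-forms $\omega$, if }|F_A|\leq\delta_1.
\end{equation}
As $\mathcal G_0(P)$ is connected, a smooth loop in $\mathcal M^g(P)$ lifts to a loop of flat connections, uniquely up to $\mathcal G_0(P\times S^1)$.

\textbf{The perturbation.} Let $H:S^1\times\mathcal A(P)\to\mathbb R$ be smooth and $\mathcal G_0(P)$-invariant, with $L^2$-gradient $V_t(A)$; in the notation of \cite{J}, $V_t=*X_t$. We use only the following properties.
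\begin{itemize}
\item[(H1)] $H$ is bounded and $|V_t(A)|\leq c(1+|d_A^*F_A|)$.
\item[(H2)] There is a $\delta>0$ such that, for every integer $k\geq1$, $H$ and $V$ extend to smooth maps from $S^1\times\{A\text{ of class }W^k:|F_A|<\delta\}$ to $\mathbb R$ and $W^k$ respectively.
\end{itemize}

\section{Perturbed geodesics and perturbed Yang-Mills connections}\label{s:eq}

For a connection $\Xi=A+\Psi\,dt$ and a $1$-form $\zeta=\alpha+\psi\,dt$ we put
\[
\nabla_t=\partial_t+[\Psi,\cdot\,],\qquad D_\Xi\zeta=\nabla_t\alpha-d_A\psi.
\]
The two parts of the curvature of $\Xi+\zeta$ are
\begin{equation}\label{e:quad}
F_A+d_A\alpha+\tfrac12[\alpha\wedge\alpha],\qquad B+D_\Xi\zeta+[\psi,\alpha].
\end{equation}
The Bianchi identity and the commutation formula read
\begin{equation}\label{e:comm}
\nabla_tF_A=d_AB,\qquad\nabla_td_A-d_A\nabla_t=[B\wedge\cdot\,].
\end{equation}
Both kinds of critical point are described by the system
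\begin{equation}\label{e:sys}
d_A^*\omega-\nabla_tB-V(A)=0,\qquad d_A^*B=0,\qquad F_A=\eps^2\omega
\end{equation}
for $\Xi$ and a loop $\omega$ of $2$-forms on $\Sigma$. The first two equations say that
\begin{equation}\label{e:weak}
\langle\omega,d_A\alpha\rangle+\langle B,D_\Xi\zeta\rangle-\langle V(A),\alpha\rangle=0\qquad\text{for all }\zeta.
\end{equation}
For $\eps>0$ the left side is the differential of $\YM^{\eps,H}$, so the solutions are the perturbed Yang-Mills connections. For $\eps=0$, note that a loop $A$ of flat connections determines $\Psi$ through $d_A^*B=0$. The derivative of $E^H$ in a direction $\alpha\in\ker d_A$ is then
\begin{equation}\label{e:dE}
\langle B,\nabla_t\alpha\rangle-\langle V(A),\alpha\rangle.
\end{equation}
It vanishes for all such $\alpha$ exactly when $\nabla_tB+V(A)\in\operatorname{im}d_A^*$. So the solutions with $\eps=0$ are the perturbed geodesics, each with a unique $\omega$.

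From now on we assume the hypotheses of theorem \ref{t:main}. The perturbed geodesics in $\mathcal M^g(P)$ with $E^H\leq b$ form a compact set and are isolated, so they are finite in number (cf. \cite{Web}).

For loops $\omega$ of $2$-forms, $B$ of $1$-forms and $S$ of symmetric operators we define
\[
K[\omega,B,S](\zeta)=\langle\omega,[\alpha\wedge\alpha]\rangle+2\langle B,[\psi,\alpha]\rangle-\langle S\alpha,\alpha\rangle.
\]
By (\ref{e:quad}), the Hessian of $\YM^{\eps,H}$ at $\Xi$ is
\begin{equation}\label{e:hess}
\eps^{-2}\|d_A\alpha\|^2+\|D_\Xi\zeta\|^2+K[\eps^{-2}F_A,B,dV(A)](\zeta).
\end{equation}
A quadratic form and its symmetric bilinear form are denoted by the same letter. Its index is the largest dimension of a subspace on which it is negative definite, and the Morse index is the index of the Hessian. At a critical point the gauge directions $d_\Xi\sigma=d_A\sigma+\nabla_t\sigma\,dt$ lie in the kernel of (\ref{e:hess}). Hence the index is not changed by adding the gauge fixing operator $d_\Xi d_\Xi^{*_\eps}$, as is done in \cite{J}.

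\section{Norms}\label{s:norms}

We write $W^j(W^k)=W^{j,2}(S^1,W^k)$, and similarly $L^2(W^k)$, $C^0(L^4)$ and so on. The embeddings
\[
W^1(M)\subset C^0(L^4),\qquad W^1(W^1)\subset C^0(W^1),\qquad W^4(M)\subset C^2(M)
\]
are continuous, and $W^1(M)\subset L^4(M)$ and $W^1(W^1)\subset C^0(L^4)$ are compact. Composition with a smooth map is smooth on loops of class $W^{j,2}$, $j\geq1$, and
\[
W^k(M)\subset W^{k-1}(W^1)\cap W^1(W^{k-1})\subset W^{k-1}(M)\qquad(k\geq2).
\]
So by (H2), $V$ is a smooth map $W^k(M)\to W^{k-1}(M)$ on the open set where $\sup_t|F_A|<\delta$.

Given a perturbed geodesic $\Xi^0=A^0+\Psi^0dt$, we denote its velocity and multiplier by $B^0$ and $\omega^0$, and its operators $d_A$, $\nabla_t$, $D_\Xi$ by $d_0$, $\nabla_0$, $D_0$. Constants may depend on $\Xi^0$. We put
\[
d_{\Xi^0}^{*_\eps}\zeta=\eps^{-2}d_0^*\alpha-\nabla_0\psi,\qquad
\Gamma_\eps(\zeta)=\eps^2\big\|d_{\Xi^0}^{*_\eps}\zeta\big\|^2.
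\]
We work with two spaces of pairs $(\alpha,\psi)$, both independent of $\eps$:
\[
\cX=W^1(W^1)\times L^2(W^1)\quad\subset\quad\cH=W^1(M)\times L^2(W^1).
\]
The map $\Xi\mapsto B$ is continuous from $\cX$ to $L^2(M)$. By (M1) we may take
\[
\|\zeta\|_\cH^2=\|\alpha\|^2+\|d_0\alpha\|^2+\|d_0^*\alpha\|^2+\|\nabla_0\alpha\|^2+\|d_0\psi\|^2.
\]
Finally, up to constant factors, the norm $\|\zeta\|_{\Xi^0,2,p,\eps}$ of \cite{J} is the sum of the $L^p(M)$-norms of the forms obtained from $\alpha$ and $\eps\psi$ by applying at most two of the operators $d_0$, $d_0^*$, $\eps\nabla_0$. We need only its gauge invariance and, for $\eps\leq1$ and $p\geq2$, the inequalities
\begin{equation}\label{e:norms}
c^{-1}\eps\|\zeta\|_\cX\leq\|\zeta\|_{\Xi^0,2,p,\eps}\leq c\|\zeta\|_{C^2}.
\end{equation}

\section{The linear estimate}\label{s:lin}

In this section and the next, $\Xi^0$ is a perturbed geodesic and $m$ is its Morse index.

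\begin{theorem}\label{t:lin}
Let $\eps_\nu\to0$ and let $\Xi_\nu\to\Xi^0$ in $\cX$. Let $\omega_\nu\to\omega^0$ weakly and $B_\nu\to B^0$ strongly in $L^2(M)$. Let $S_\nu(t):W^1\to L^2(\Sigma)$ be symmetric operators which converge in norm to $dV_t(A^0(t))$, uniformly in $t$. Put
\[
Q_\nu(\zeta)=\eps_\nu^{-2}\|d_{A_\nu}\alpha\|^2+\|D_{\Xi_\nu}\zeta\|^2+K[\omega_\nu,B_\nu,S_\nu](\zeta)
\]
and consider either
\begin{itemize}
\item[(a)] $\hat Q_\nu=Q_\nu+\Gamma_{\eps_\nu}$ on the space $Z$ of all smooth $\zeta$, or
\item[(b)] $\hat Q_\nu=Q_\nu$ on the space $Z$ of smooth $\zeta$ with $d_0^*\alpha=0$.
\end{itemize}
Then there is a $c>0$ such that, for large $\nu$, the form $\hat Q_\nu$ has index $m$ and
\begin{equation}\label{e:infsup}
\|\zeta\|_\cH\leq c\sup\big\{\hat Q_\nu(\zeta,\zeta'):\zeta'\in Z,\ \|\zeta'\|_\cH=1\big\}\qquad\text{for all }\zeta\in Z.
\end{equation}
\end{theorem}

The coefficients $\omega_\nu$, $B_\nu$, $S_\nu$ need not be those of the connection $\Xi_\nu$. We first study the limit form
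\[
Q_0(\zeta)=\|D_0\zeta\|^2+K_0(\zeta),\qquad K_0=K[\omega^0,B^0,dV(A^0)].
\]
We have $|K_0(\zeta)|\leq c\|\alpha\|\,\|\zeta\|_\cH$. So by Rellich's theorem $K_0$ is continuous, and $Q_0$ is lower semicontinuous, along weakly convergent sequences in $\cH$. Integration by parts and (\ref{e:comm}) give, for smooth $\zeta$,
\begin{equation}\label{e:D}
\|D_0\zeta\|^2=\|\nabla_0\alpha\|^2+\|d_0\psi\|^2+2\langle d_0^*\alpha,\nabla_0\psi\rangle+2\langle B^0,[\psi,\alpha]\rangle.
\end{equation}
Let $\cH_0=\{\zeta\in\cH:d_0\alpha=0,\ d_0^*\alpha=0\}$. Let $\mathcal D^0$ be the Jacobi operator, which represents the Hessian of $E^H$. It is a second order ordinary differential operator on the bundle over $S^1$ with fibres $H^1_{A^0(t)}$.

\begin{lemma}\label{l:jac}
Put $\psi_\alpha=-2(d_0^*d_0)^{-1}{*[\alpha\wedge*B^0]}$. Then on $\cH_0$
\[
Q_0(\alpha+\psi\,dt)=\langle\mathcal D^0\alpha,\alpha\rangle+\|d_0(\psi-\psi_\alpha)\|^2.
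\]
\end{lemma}

\begin{proof}
We may assume that $\alpha$ and $\psi$ are smooth. By (\ref{e:D}), the terms of $Q_0$ which contain $\psi$ are
\[
\|d_0\psi\|^2+4\langle B^0,[\psi,\alpha]\rangle=\|d_0(\psi-\psi_\alpha)\|^2-\|d_0\psi_\alpha\|^2,
\]
so it suffices to treat $\psi=\psi_\alpha$. By (\ref{e:weak}), $\Xi^0$ is a critical point, among all connections, of
\[
\mathcal L(\Xi)=\tfrac12\|B\|^2+\langle\omega^0,F_A\rangle-\int_0^1H_t(A)\,dt,
\]
and the Hessian there is $Q_0$. Choose a family $\Xi_s$ through $\Xi^0$ with $F_{A_s}=0$, $d_{A_s}^*B_s=0$ and $\partial_sA_s|_{s=0}=\alpha$. The $\Psi$-derivative of $\mathcal L$ vanishes along this family. Hence $\partial_s\Psi_s|_{s=0}$ is the critical point of $\psi\mapsto Q_0(\alpha+\psi\,dt)$, which is $\psi_\alpha$. Now differentiate $E^H(\Xi_s)=\mathcal L(\Xi_s)$ twice at $s=0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{t:lin}]
Let $N$ consist of the forms $\alpha+\psi_\alpha dt$ with $\alpha$ in the sum of the negative eigenspaces of $\mathcal D^0$. These forms are smooth and $\dim N=m$. Put $N^\perp=\{\zeta\in\cH:Q_0(\zeta,N)=0\}$. Since $\mathcal D^0$ is invertible, lemma \ref{l:jac} shows that $Q_0$ is negative definite on $N$ and positive definite on $\cH_0\cap N^\perp$.

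Uniformly on the unit ball of $\cH$ we have
\begin{equation}\label{e:conv}
\|d_{A_\nu}\alpha-d_0\alpha\|+\|D_{\Xi_\nu}\zeta-D_0\zeta\|+\big|K[\omega_\nu,B_\nu,S_\nu](\zeta)-K_0(\zeta)\big|\to0.
\end{equation}
For the term with $\omega_\nu$ this holds because the forms $[\alpha\wedge\alpha]$ lie in a compact subset of $L^2(M)$. For the term with $S_\nu$ it is immediate. For all the others it follows from the continuity of the multiplication $C^0(L^4)\times L^2(L^4)\to L^2(M)$.

\medskip\noindent\textbf{Step 1.} \emph{For large $\nu$, $\hat Q_\nu\geq c^{-1}\|\cdot\|_\cH^2$ on $Z\cap N^\perp$.}

Otherwise, along a subsequence, there are $\zeta_\nu\in Z\cap N^\perp$ with $\|\zeta_\nu\|_\cH=1$ and $\limsup\hat Q_\nu(\zeta_\nu)\leq0$. We may assume that $\zeta_\nu$ converges weakly to some $\zeta\in N^\perp$, so that $\alpha_\nu\to\alpha$ in $L^2(M)$. The term $2\langle d_0^*\alpha,\nabla_0\psi\rangle$ of (\ref{e:D}) cancels the mixed term of $\Gamma_{\eps_\nu}$ in case (a), and vanishes in case (b). So in both cases (\ref{e:conv}) gives
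\[
\hat Q_\nu(\zeta_\nu)\geq\eps_\nu^{-2}\big(\|d_{A_\nu}\alpha_\nu\|^2+\|d_0^*\alpha_\nu\|^2\big)+\|\nabla_0\alpha_\nu\|^2+\|d_0\psi_\nu\|^2-c\|\alpha_\nu\|-o(1).
\]
It follows that $d_0\alpha_\nu\to0$ and $d_0^*\alpha_\nu\to0$ in $L^2(M)$, so $\zeta\in\cH_0$. If $\alpha$ were zero, the same inequality would give $\|\zeta_\nu\|_\cH\to0$. Thus $\zeta\neq0$, and we reach the contradiction
\[
0<Q_0(\zeta)\leq\liminf Q_0(\zeta_\nu)\leq\liminf\hat Q_\nu(\zeta_\nu)\leq0.
\]

\medskip\noindent\textbf{Step 2.} \emph{For large $\nu$ there is an $m$-dimensional subspace $N_\nu\subset Z$ on which $\hat Q_\nu\leq-c^{-1}\|\cdot\|_\cH^2$.}

For large $\nu$ the operator $d_{A_\nu}d_0^*:W^2\to L^2(\Sigma)$ on $2$-forms is invertible for every $t$, being close to $d_0d_0^*$. For $\zeta=\alpha+\psi\,dt\in N$ put
\[
\zeta_\nu=\alpha_\nu+\psi\,dt,\qquad\alpha_\nu=\alpha-d_0^*(d_{A_\nu}d_0^*)^{-1}d_{A_\nu}\alpha.
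\]
Then $\zeta_\nu$ is smooth, $d_{A_\nu}\alpha_\nu=0$ and $d_0^*\alpha_\nu=0$. Moreover $\alpha_\nu(t)\in W^1$ is a smooth function of $t$ and of $A_\nu(t)\in W^1$, with value $\alpha(t)$ at $A^0(t)$. Hence $\alpha_\nu\to\alpha$ in $W^1(W^1)$. Since $\Gamma_{\eps_\nu}(\zeta_\nu)=\eps_\nu^2\|\nabla_0\psi\|^2\to0$, we get $\hat Q_\nu(\zeta_\nu)\to Q_0(\zeta)$ from (\ref{e:conv}). As $N$ has finite dimension, we can take $N_\nu=\{\zeta_\nu:\zeta\in N\}$.

\medskip\noindent\textbf{Step 3.} \emph{Conclusion.}

The space $Z\cap N^\perp$ has codimension at most $m$ in $Z$ and meets $N_\nu$ only in $0$. So $Z=(Z\cap N^\perp)\oplus N_\nu$ and the index is $m$. Write $0\neq\zeta=\zeta_++\zeta_-$ accordingly and put $\zeta'=\zeta_+-\zeta_-\neq0$. Then
\[
c\,\hat Q_\nu(\zeta,\zeta')=c\,\hat Q_\nu(\zeta_+)-c\,\hat Q_\nu(\zeta_-)\geq\|\zeta_+\|_\cH^2+\|\zeta_-\|_\cH^2\geq\|\zeta\|_\cH\|\zeta'\|_\cH,
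\]
which proves (\ref{e:infsup}).
\end{proof}

\section{The map $\cT^{\eps,b}$}\label{s:map}

\begin{theorem}[Existence]\label{t:ex}
For all small $\eps>0$ there is a perturbed Yang-Mills connection $\Xi^\eps$ with
\[
d_{\Xi^0}^{*_\eps}(\Xi^\eps-\Xi^0)=0,\qquad\|\Xi^\eps-\Xi^0\|_{C^2}\leq c\eps^2,\qquad\|\eps^{-2}F_{A^\eps}-\omega^0\|\leq c\eps^2.
\]
\end{theorem}

\begin{theorem}[Local uniqueness]\label{t:un}
Let $\eps_\nu\to0$. Let $\Xi_\nu^+$ and $\Xi_\nu^-$ be critical points of $\YM^{\eps_\nu,H}$ which converge to $\Xi^0$ in $\cX$ and satisfy $\|F_{A_\nu^\pm}\|\leq c\eps_\nu^2$. Suppose that
\[
\text{\rm(a)}\ \ d_{\Xi^0}^{*_{\eps_\nu}}(\Xi_\nu^+-\Xi_\nu^-)=0\ \text{ for all }\nu,\qquad\text{or}\qquad
\text{\rm(b)}\ \ d_0^*(A_\nu^+-A_\nu^-)=0\ \text{ for all }\nu.
\]
Then $\Xi_\nu^+=\Xi_\nu^-$ for large $\nu$.
\end{theorem}

\begin{definition}\label{d:T}
Choose a representative $\Xi^0$ of each of the finitely many gauge orbits in $\Crit^b_{E^H}$. With $\Xi^\eps$ as in theorem \ref{t:ex}, put $\cT^{\eps,b}(u^*\Xi^0)=u^*\Xi^\eps$ for $u\in\mathcal G_0(P\times S^1)$.
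\end{definition}

This is well defined because the action is free. We have $\YM^{\eps,H}(\Xi^\eps)\to E^H(\Xi^0)$, and $E^H(\Xi^0)<b$ since $b$ is a regular value. So for small $\eps$ the map takes values in $\Crit^b_{\YM^{\eps,H}}$. It satisfies (\ref{e:main}) by (\ref{e:norms}) and gauge invariance.

\begin{proof}[Proof of theorem \ref{t:un}]
The forms $\omega_\nu^\pm=\eps_\nu^{-2}F_{A_\nu^\pm}$ are bounded in $L^2(M)$. Any weak limit point solves (\ref{e:weak}) with $\Xi=\Xi^0$, so it equals $\omega^0$. Hence $\omega_\nu^\pm\to\omega^0$ weakly. Let $\Xi_\nu$, $\omega_\nu$, $B_\nu$ be the arithmetic means of $\Xi_\nu^\pm$, $\omega_\nu^\pm$, $B_\nu^\pm$, and put
\[
\xi=a+\phi\,dt=\Xi_\nu^+-\Xi_\nu^-,\qquad S_\nu=\int_{-1/2}^{1/2}dV(A_\nu+sa)\,ds.
\]
By (H2) these data satisfy the hypotheses of theorem \ref{t:lin}. From (\ref{e:quad}) and the definitions we have the exact identities
\begin{gather*}
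\omega_\nu^\pm=\omega_\nu\pm\tfrac12\eps_\nu^{-2}d_{A_\nu}a,\qquad
B_\nu^\pm=B_\nu\pm\tfrac12D_{\Xi_\nu}\xi,\qquad
V(A_\nu^+)-V(A_\nu^-)=S_\nu a,\\
d_{A_\nu^\pm}\alpha=d_{A_\nu}\alpha\pm\tfrac12[a\wedge\alpha],\qquad
D_{\Xi_\nu^\pm}\zeta=D_{\Xi_\nu}\zeta\pm\tfrac12\big([\phi,\alpha]+[\psi,a]\big).
\end{gather*}
The difference of the equations (\ref{e:weak}) for $\Xi_\nu^+$ and $\Xi_\nu^-$ therefore reads $Q_\nu(\xi,\zeta)=0$ for all $\zeta$. In case (a) we also have $\Gamma_{\eps_\nu}(\xi,\zeta)=0$, and in case (b) we have $\xi\in Z$. In both cases (\ref{e:infsup}) gives $\xi=0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{t:ex}]
Put $\lambda=\eps^2$ and $\Xi=\Xi^0+\xi$ with $\xi=a+\phi\,dt$. For $z=(\xi,\omega,\sigma)$, where $\sigma$ is a $0$-form, let
\begin{align*}
G(\lambda,z)&=\big(d_A^*\omega-\nabla_tB-V(A)+d_0\sigma\big)+\big(\lambda\nabla_0\sigma-d_A^*B\big)dt,\\
\mathcal S(\lambda,z)&=\big(G(\lambda,z),\ F_A-\lambda\omega,\ d_0^*a-\lambda\nabla_0\phi-\lambda\sigma\big).
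\end{align*}
For $\lambda>0$ the $L^2$-gradient of $\YM^{\eps,H}(\Xi^0+\xi)+\frac12\Gamma_\eps(\xi)$ is
\[
\mathcal F_\lambda(\xi)=G\big(\lambda,\xi,\lambda^{-1}F_A,d_{\Xi^0}^{*_\eps}\xi\big).
\]
Unlike $\mathcal F_\lambda$, the map $\mathcal S$ is smooth at $\lambda=0$, where it vanishes at $z_0=(0,\omega^0,0)$.

\medskip\noindent\textbf{Step 1.} \emph{There is a polynomial $\xi_\lambda=O(\lambda)$ in $\lambda$, with smooth coefficients, for which $\mathcal F_\lambda(\xi_\lambda)=O(\lambda^{11})$ and $\lambda^{-1}F_A=\omega^0+O(\lambda)$ in every $C^k$-norm.}

Define $J$ by $\langle J\zeta,\zeta'\rangle=Q_0(\zeta,\zeta')$. The derivative of $\mathcal S(0,\cdot)$ at $z_0$ is
\[
L(\zeta,\beta,\tau)=\big(J\zeta+d_0^*\beta+d_0\tau,\ d_0\alpha,\ d_0^*\alpha\big).
\]
We claim that $L$ is surjective on smooth forms. By (M1) the last two components can be prescribed, so it suffices to reach $(f,0,0)$. By lemma \ref{l:jac} and the invertibility of $\mathcal D^0$ and $d_0^*d_0$, there is a smooth $\zeta\in\cH_0$ with $Q_0(\zeta,\cdot)=\langle f,\cdot\rangle$ on $\cH_0$. Then $f-J\zeta$ has no $dt$-component and no harmonic part, so it is of the form $d_0^*\beta+d_0\tau$. This proves the claim.

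Suppose that $z_\lambda=\sum_{j=0}^n\lambda^jz_j$ satisfies $\mathcal S(\lambda,z_\lambda)=O(\lambda^{n+1})$, as it does for $n=0$. By Taylor's formula $\mathcal S(\lambda,z_\lambda)=\lambda^{n+1}e+O(\lambda^{n+2})$ with $e$ smooth. Choosing $z_{n+1}$ with $Lz_{n+1}=-e$ raises $n$ by one. We stop at $n=11$ and write $z_\lambda=(\xi_\lambda,\omega_\lambda,\sigma_\lambda)$. The last two components of $\mathcal S$ show that $\lambda^{-1}F_A$ and $d_{\Xi^0}^{*_\eps}\xi_\lambda$ differ from $\omega_\lambda$ and $\sigma_\lambda$ by $O(\lambda^{11})$, and step 1 follows.

\medskip\noindent\textbf{Step 2.} \emph{For small $\lambda$ the operator $L_\lambda=d\mathcal F_\lambda(\xi_\lambda):W^4(M)\to W^2(M)$ has an inverse of norm at most $c\lambda^{-4}$.}

By (\ref{e:hess}) and step 1, theorem \ref{t:lin}(a) applies to the forms $\langle L_\lambda\zeta,\zeta\rangle$ along every sequence $\lambda\to0$. Hence $\|\zeta\|\leq c\|L_\lambda\zeta\|$ for all small $\lambda$.

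Let $\Delta$ be the Hodge Laplacian on $\Sigma$ of a fixed $t$-independent connection, and put $\Lambda_\lambda=1+\Delta-\lambda\partial_t^2$. Expansion in joint eigenfunctions of $\Delta$ and $\partial_t^2$ shows that $\Lambda_\lambda:W^{k+2}(M)\to W^k(M)$ has an inverse of norm at most $c\lambda^{-1}$. Put $\Theta_\lambda(\alpha+\psi\,dt)=\lambda\alpha+\psi\,dt$. The mixed second derivatives $d_0\partial_t\phi$ and $d_0^*\partial_ta$ cancel in $\mathcal F_\lambda$, so
\begin{equation}\label{e:semi}
\Theta_\lambda\mathcal F_\lambda(\xi)=\Lambda_\lambda\xi+R_\lambda(\xi),
\end{equation}
where $R_\lambda(\xi)$ is the sum of $-\lambda V(A)$ and a polynomial, with smooth coefficients, in $\lambda$, $\xi$ and the first derivatives of $\xi$. For $k\geq3$ it is a smooth function of $(\lambda,\xi)\in[0,1]\times W^k(M)$ with values in $W^{k-1}(M)$, as long as $\sup_t|F_A|<\delta$. Thus $L_\lambda$ is Fredholm of index zero and
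\[
\|\zeta\|_{W^4(M)}\leq c\lambda^{-1}\big(\|L_\lambda\zeta\|_{W^2(M)}+\|\zeta\|_{W^3(M)}\big).
\]
By interpolation, $c\lambda^{-1}\|\zeta\|_{W^3(M)}\leq\frac12\|\zeta\|_{W^4(M)}+c'\lambda^{-4}\|\zeta\|$. Together with the $L^2$-estimate this proves step 2.

\medskip\noindent\textbf{Step 3.} \emph{Conclusion.}

By (\ref{e:semi}), the second derivative of $\mathcal F_\lambda:W^4(M)\to W^2(M)$ is bounded by $c\lambda^{-1}$ on a fixed neighbourhood of $0$. On the ball of radius $\lambda^6$ in $W^4(M)$ the map
\[
\zeta\mapsto\zeta-L_\lambda^{-1}\mathcal F_\lambda(\xi_\lambda+\zeta)
\]
therefore has Lipschitz constant at most $c\lambda^{-4}\lambda^{-1}\lambda^6=c\lambda$, and it moves $0$ by at most $c\lambda^7$. For small $\lambda$ it has a fixed point. This gives a zero $\xi$ of $\mathcal F_\lambda$ with $\|\xi-\xi_\lambda\|_{C^2}\leq c\lambda^6$. The equation $\xi=-\Lambda_\lambda^{-1}R_\lambda(\xi)$ shows inductively that $\xi$ is smooth, and $\Xi^\eps=\Xi^0+\xi$ satisfies the two estimates of the theorem by step 1.

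It remains to show that $\sigma=d_{\Xi^0}^{*_\eps}\xi$ vanishes, for then $\mathcal F_\lambda(\xi)=0$ is the system (\ref{e:sys}). We pair $\mathcal F_\lambda(\xi)$ with $d_{\Xi^\eps}\sigma$. The contribution of $\YM^{\eps,H}$ is zero by gauge invariance, so
\[
\langle d_0\sigma,d_0\sigma+[a,\sigma]\rangle+\lambda\langle\nabla_0\sigma,\nabla_0\sigma+[\phi,\sigma]\rangle=0.
\]
Hence $\|d_0\sigma\|\leq c\|\xi\|_{C^0}\|\sigma\|\leq c\lambda\|d_0\sigma\|$, and $\sigma=0$ for small $\lambda$.
\end{proof}

\section{A priori estimates}\label{s:apriori}

\begin{theorem}\label{t:apriori}
For small $\eps$, every $\Xi\in\Crit^b_{\YM^{\eps,H}}$ satisfies, with $\omega=\eps^{-2}F_A$,
\[
\|\omega\|+\|\nabla_tB\|+\sup_t|B|\leq c,\qquad\|d_AB\|+\sup_t|F_A|\leq c\eps,
\]
where $c$ does not depend on $\Xi$.
\end{theorem}

\begin{proof}
As $H$ is bounded, the energy bound gives $\|B\|+\eps\|\omega\|\leq c$. Define $w\geq1$ by
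\[
w^2=1+\|d_A^*\omega\|^2+\eps^{-2}\|d_AB\|^2.
\]
By (H1), $\|V(A)\|\leq c(1+\eps^2w)$. So (\ref{e:sys}) and (\ref{e:comm}) give $\|\nabla_tB\|+\eps\|\nabla_t\omega\|\leq cw$. The inequality $\sup_t|f|^2\leq\|f\|^2+2\|f\|\,\|\nabla_tf\|$ then yields
\begin{equation}\label{e:sup}
\sup_t\big(|B|+\eps|\omega|\big)\leq cw^{1/2}.
\end{equation}
In view of (\ref{e:gap}), it suffices to prove that $w\leq c$.

We pair the first equation of (\ref{e:sys}) with $d_A^*\omega$. Since $d_A\nabla_tB=\nabla_td_AB-[B\wedge B]$ and $\nabla_t\omega=\eps^{-2}d_AB$, we obtain
\[
\|d_A^*\omega\|^2+\eps^{-2}\|d_AB\|^2=\langle V(A),d_A^*\omega\rangle-\langle[B\wedge B],\omega\rangle.
\]
For small $\eps$ the term with $V$ can be absorbed, and so
\begin{equation}\label{e:w}
w^2\leq c+c\int_0^1|B|_4^2\,|\omega|\,dt.
\end{equation}
On each slice, the inequalities of Ladyzhenskaya and Kato, and the Weitzenb\"ock formula with $d_A^*B=0$, give respectively
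\[
|B|_4^2\leq c|B|\big(|B|+|\nabla_AB|\big),\qquad
|\nabla_AB|^2\leq|d_AB|^2+c|B|^2+c|F_A|\,|B|_4^2,
\]
with constants independent of $A$. By Young's inequality it follows that
\[
|B|_4^2\leq c\big(|B|^2+\eps^2|\omega|\,|B|^2+|B|\,|d_AB|\big).
\]
We insert this in (\ref{e:w}). By (\ref{e:sup}) and $\|d_AB\|\leq\eps w$, the second and third terms contribute at most $cw$ and $cw^{3/2}$. Thus
\begin{equation}\label{e:w2}
w^2\leq cw^{3/2}+c\int_0^1|B|^2|\omega|\,dt.
\end{equation}

We use (\ref{e:w2}) twice. First, the integral is at most $\|B\|^2\sup_t|\omega|\leq c\eps^{-1}w^{1/2}$. This gives $w\leq c\eps^{-2/3}$, and then $\sup_t|F_A|\leq c\eps^{2/3}$ by (\ref{e:sup}). So for small $\eps$ we may apply (\ref{e:gap}), which gives $\|\omega\|\leq cw$. Now the integral is at most $\|B\|\,\|\omega\|\sup_t|B|\leq cw^{3/2}$. Hence $w^2\leq cw^{3/2}$, and $w$ is bounded.
\end{proof}

\section{Surjectivity of $\cT^{\eps,b}$}\label{s:surj}

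\begin{theorem}\label{t:surj}
For small $\eps$ the map $\cT^{\eps,b}$ is surjective.
\end{theorem}

The proof rests on the following compactness statement.

\begin{lemma}\label{l:cpt}
Let $\eps_\nu\to0$ and $\Xi_\nu\in\Crit^b_{\YM^{\eps_\nu,H}}$.
\begin{enumerate}
\item There is a $\Xi^0\in\Crit^b_{E^H}$ such that a subsequence of the loops $[A_\nu]$ converges uniformly to $[A^0]$ in the metric $\dist$.
\item If $[A_\nu]\to[A^0]$ uniformly for a perturbed geodesic $\Xi^0$, then, after passing to a subsequence and applying elements of $\mathcal G_0(P\times S^1)$, we have $d_0^*(A_\nu-A^0)=0$ and $\Xi_\nu\to\Xi^0$ in $\cX$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the bounds of theorem \ref{t:apriori} throughout. In a gauge with $\Psi_\nu=0$ on an interval $[s,t]$ one sees that
\[
\dist\big([A_\nu(s)],[A_\nu(t)]\big)\leq\int_s^t|B_\nu|\leq c(t-s).
\]
By (M2) and the Arzel\`a-Ascoli theorem, a subsequence of $[A_\nu]$ converges uniformly to a continuous loop $\gamma$ in $\mathcal M^g(P)$.

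Fix $\kappa$ in (M3) so small that, for $\bar A$ flat and $\|A-\bar A\|_{W^1}\leq\kappa$, the operator $d_{\bar A}^*d_A:W^2\to L^2(\Sigma)$ on $0$-forms has a uniformly bounded inverse, and $\|\beta\|_{W^1}\leq c(|\beta|+|d_A\beta|+|d_A^*\beta|)$ for $1$-forms $\beta$. Let $\bar A$ be any smooth loop of flat connections with $\sup_t\dist([\bar A],\gamma)<r/2$. For large $\nu$, (M3) provides an element of $\mathcal G_0(P\times S^1)$ after which
\[
A_\nu=\bar A+a_\nu,\qquad d_{\bar A}^*a_\nu=0,\qquad\sup_t\|a_\nu\|_{W^1}<\kappa.
\]

\medskip\noindent\textbf{Step 1.} \emph{In this gauge a subsequence of $\Xi_\nu$ converges in $\cX$.}

The definition of $B_\nu$ and the $t$-derivative of $d_{\bar A}^*a_\nu=0$ give
\begin{equation}\label{e:Psi}
d_{\bar A}^*d_{A_\nu}\Psi_\nu=d_{\bar A}^*(\partial_t\bar A-B_\nu)+*[\partial_t\bar A\wedge*a_\nu],\qquad
\partial_tA_\nu=B_\nu+d_{A_\nu}\Psi_\nu.
\end{equation}
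By the choice of $\kappa$, $B_\nu$ is bounded in $L^2(W^1)$. So by (\ref{e:Psi}), $\Psi_\nu$ is bounded in $L^2(W^2)\subset L^2(L^\infty)$ and $a_\nu$ is bounded in $W^1(W^1)$. Then $\partial_tB_\nu=\nabla_tB_\nu-[\Psi_\nu,B_\nu]$ is bounded in $L^2(M)$, so $B_\nu$ is bounded in $W^1(M)$. Along a subsequence, $a_\nu$ converges in $C^0(L^4)$, $B_\nu$ converges in $L^4(M)$, and $\omega_\nu$ converges weakly in $L^2(M)$. Now consider
\begin{align*}
d_{\bar A}a_\nu&=F_{A_\nu}-\tfrac12[a_\nu\wedge a_\nu],&d_{\bar A}^*a_\nu&=0,\\
d_{\bar A}B_\nu&=d_{A_\nu}B_\nu-[a_\nu\wedge B_\nu],&d_{\bar A}^*B_\nu&=*[a_\nu\wedge*B_\nu].
\end{align*}
The right sides converge in $C^0(L^2)$ in the first line and in $L^2(M)$ in the second. Hence $a_\nu$ converges in $C^0(W^1)$ and $B_\nu$ converges in $L^2(W^1)$. By (\ref{e:Psi}) again, $\Psi_\nu$ converges in $L^2(W^2)$ and $a_\nu$ converges in $W^1(W^1)$.

\medskip\noindent\textbf{Step 2.} \emph{Identification of the limit.}

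The limit $(\Xi,\omega)$ satisfies $F_A=0$, $[A]=\gamma$ and (\ref{e:weak}), by density for all $\zeta\in\cX$. In particular $d_A^*B=0$, and (\ref{e:dE}) vanishes for every $\alpha\in W^1(W^1)$ with $d_A\alpha=0$. Thus $\gamma$ is a critical point of $E^H$ among the loops of class $W^{1,2}$ in the finite dimensional manifold $\mathcal M^g(P)$, and it is therefore smooth. Its energy is the limit of $\frac12\|B_\nu\|^2-\int_0^1H_t(A_\nu)\,dt\leq b$. A smooth lift $\Xi^0$ of $\gamma$ proves (1).

For (2) we take $\bar A=A^0$. Applying (M3) with arbitrarily small $\kappa$ shows that $a_\nu\to0$. So $A=A^0$, and then $d_A^*B=0$ forces $\Psi=\Psi^0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{t:surj}]
Suppose that $\eps_\nu\to0$ and that $\Xi_\nu\in\Crit^b_{\YM^{\eps_\nu,H}}$ is not in the image of $\cT^{\eps_\nu,b}$. Choose a subsequence and $\Xi^0$ as in part (1) of lemma \ref{l:cpt}. Part (2) applies both to $\Xi_\nu$ and to $\cT^{\eps_\nu,b}(\Xi^0)$. By theorem \ref{t:apriori}, the two resulting sequences satisfy the hypotheses of theorem \ref{t:un}(b). So $\Xi_\nu$ is gauge equivalent to $\cT^{\eps_\nu,b}(\Xi^0)$ for some $\nu$. By equivariance it lies in the image, a contradiction.
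\end{proof}

\section{Proof of the main theorem}\label{s:main}

\begin{proof}[Proof of theorem \ref{t:main}]
For small $\eps$ the map of definition \ref{d:T} is equivariant, satisfies (\ref{e:main}) with a constant $c$ that we now fix, and is surjective. Three properties remain.

\medskip\noindent\textbf{Uniqueness.} Suppose that, along a sequence $\eps_\nu\to0$, a second equivariant map satisfies (\ref{e:main}). After passing to a subsequence, it differs from $\cT^{\eps_\nu,b}$ at one fixed representative $\Xi^0$. By (\ref{e:norms}) both images of $\Xi^0$ converge to $\Xi^0$ in $\cX$, and by theorem \ref{t:apriori} both have $\|F_A\|=O(\eps_\nu^2)$. This contradicts theorem \ref{t:un}(a).

\medskip\noindent\textbf{Injectivity.} If $\cT^{\eps,b}(\Xi^0)=\cT^{\eps,b}(\Xi^1)$, then $\sup_t\dist([A^0],[A^1])=O(\eps^2)$ by theorem \ref{t:ex}. There are only finitely many such loops, so for small $\eps$ we have $\Xi^1=u^*\Xi^0$ with $u\in\mathcal G_0(P\times S^1)$. Then $u$ fixes $\cT^{\eps,b}(\Xi^0)$. On each slice of this connection $d_A$ is injective on $0$-forms by (\ref{e:gap}), so $u=1$ by (M1).

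\medskip\noindent\textbf{The Morse index.} It suffices to consider $\Xi^\eps=\cT^{\eps,b}(\Xi^0)$ for a representative $\Xi^0$. For small $\eps$ the operator $d_0^*d_{A^\eps}$ on $0$-forms is invertible for every $t$. Hence the forms with $d_0^*\alpha=0$ are a complement of the gauge directions $d_{\Xi^\eps}\sigma$, which lie in the kernel of the Hessian. The Morse index of $\Xi^\eps$ is therefore the index of (\ref{e:hess}) on this complement. By theorem \ref{t:ex}, we may apply theorem \ref{t:lin}(b) along every sequence $\eps\to0$. So for small $\eps$ this index equals the Morse index of $\Xi^0$.
\end{proof}

\appendix

\section{The perturbations}

Two ways of defining $H$ on $\mathcal A(P)$ are given in \cite[section 4]{J}. We check (H1) and (H2) for both. In each case $H$ is clearly bounded.

\medskip\noindent\textbf{Holonomy perturbations} (cf. \cite{DS1}, \cite[section 3.2]{KM}). Let $\gamma_1,\dots,\gamma_n:[0,1]\times\mathbb R/\mathbb Z\to P$ be lifts of embedded annuli in $\Sigma$, with coordinates $(s,\theta)$, which as usual agree near $\theta=0$. Let $U_j(s,\theta)\in\mathbf{SU}(2)$ solve
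\begin{equation}\label{e:hol}
\partial_\theta U_j=-A(\partial_\theta\gamma_j)U_j,\qquad U_j(s,0)=1.
\end{equation}
The perturbation is $H_t(A)=\int_0^1\beta(s)h_t(U_1(s,1),\dots,U_n(s,1))\,ds$, where $\beta$ is a cut-off function and $h_t$ is smooth and invariant under simultaneous conjugation. Its gradient is a sum of terms $\pm\beta(s)\,w_j\,{*ds}$, where $w_j$ is the parallel transport along $\gamma_j(s,\cdot)$ of the $j$-th partial gradient of $h_t$. The jumps of these terms at $\theta=0$ cancel by the invariance of $h_t$. So locally $V_t(A)$ is a smooth function of $t$, of the point, and of the matrices $U_j(s,\theta)$ and $U_j(s,1)$. It is bounded because $\mathbf{SU}(2)$ is compact, which gives (H1).

The solution in $C^0$ of a linear ordinary differential equation depends smoothly on its coefficient in $L^2$. Hence $A\mapsto U_j$ is smooth from $W^k$ to $W^{k,2}([0,1],C^0)$, where $[0,1]$ is the range of $s$. This controls $U_j(s,1)$ and the pure $s$-derivatives of $U_j$, and (\ref{e:hol}) gives the other derivatives of order at most $k$ inductively. So all these matrices depend smoothly on $A$ in the algebra $W^{k,2}\cap C^0$, which gives (H2).

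\medskip\noindent\textbf{Cut-off extensions.} Let $\bar H$ be a smooth function on $S^1\times\mathcal M^g(P)$ and let $\delta_0$ be small. For $|F_A|\leq\delta_0$ there is a unique small $0$-form $\eta$ such that $\hat A=A+*d_A\eta$ is flat. The perturbation is $H_t(A)=\rho(|F_A|^2)\bar H_t([\hat A])$, where $\rho$ is smooth, equals $1$ near $0$ and vanishes on $[\delta_0^2,\infty)$.

By (M2), up to gauge these connections $A$ lie in a small $W^1$-neighbourhood of a compact set of flat connections. There the linearization $d_{\hat A}{*d_A}$ of the equation for $\eta$ is invertible. By the implicit function theorem and elliptic regularity, $A\mapsto\eta$ is smooth from $W^k$ to $W^{k+1}$. The derivative of $A\mapsto\hat A$ is
\[
T_A\alpha=\big(1-*d_A(d_{\hat A}{*d_A})^{-1}d_{\hat A}\big)\big(\alpha+*[\alpha,\eta]\big).
\]
This formula shows that the $L^2$-adjoint $T_A^*$ is uniformly bounded on $L^2(\Sigma)$, and that as an operator on $W^k$ it depends smoothly on $A\in W^k$. The gradient $Y\in H^1_{\hat A}$ of $\bar H_t$ is bounded in $L^2(\Sigma)$ and is a smooth $W^k$-valued function of $t$ and $\hat A\in W^k$. Now
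\[
V_t(A)=\rho(|F_A|^2)\,T_A^*Y+2\rho'(|F_A|^2)\,\bar H_t([\hat A])\,d_A^*F_A.
\]
This gives (H1), and it gives (H2) for any $\delta$ such that $\rho=1$ on $[0,\delta^2]$.

\begin{thebibliography}{99}

\bibitem{AB} M. F. Atiyah and R. Bott, \emph{The Yang-Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983), 523--615.

\bibitem{BBH} F. Bethuel, H. Brezis and F. H\'elein, \emph{Asymptotics for the minimization of a Ginzburg-Landau functional}, Calc. Var. Partial Differential Equations \textbf{1} (1993), 123--148.

\bibitem{BW} N. Bottman and K. Wehrheim, \emph{Adiabatic Fredholm theory}, arXiv:2412.01779.

\bibitem{DK} S. K. Donaldson and P. B. Kronheimer, \emph{The geometry of four-manifolds}, Oxford University Press, 1990.

\bibitem{DS1} S. Dostoglou and D. A. Salamon, \emph{Instanton homology and symplectic fixed points}, Symplectic geometry, London Math. Soc. Lecture Note Ser. 192, Cambridge University Press, 1993, 57--93.

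\bibitem{DS2} S. Dostoglou and D. A. Salamon, \emph{Self-dual instantons and holomorphic curves}, Ann. of Math. (2) \textbf{139} (1994), 581--640.

\bibitem{Fine} J. Fine, \emph{Constant scalar curvature K\"ahler metrics on fibred complex surfaces}, J. Differential Geom. \textbf{68} (2004), 397--432.

\bibitem{Hong} Y.-J. Hong, \emph{Harmonic maps into the moduli spaces of flat connections}, Ann. Global Anal. Geom. \textbf{17} (1999), 441--473.

\bibitem{J} R. Janner, \emph{Perturbed geodesics on the moduli space of flat connections and Yang-Mills theory}, arXiv:1006.5340 (2010).

\bibitem{KM} P. B. Kronheimer and T. S. Mrowka, \emph{Knot homology groups from instantons}, J. Topol. \textbf{4} (2011), 835--918.

\bibitem{Mosco} U. Mosco, \emph{Convergence of convex sets and of solutions of variational inequalities}, Adv. Math. \textbf{3} (1969), 510--585.

\bibitem{U} K. K. Uhlenbeck, \emph{Connections with $L^p$ bounds on curvature}, Comm. Math. Phys. \textbf{83} (1982), 31--42.

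\bibitem{Web} J. Weber, \emph{Perturbed closed geodesics are periodic orbits: index and transversality}, Math. Z. \textbf{241} (2002); arXiv:math/0105153.

\bibitem{Weh} K. Wehrheim, \emph{Uhlenbeck compactness}, EMS Series of Lectures in Mathematics, European Mathematical Society, 2004.

\end{thebibliography}

\end{document}
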